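\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oV}{\overline{\mathcal{V}}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\begin{document}

\title{Chern classes of coisotropic bundles\\ quantizable to finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an algebraic symplectic variety of dimension $2n=2(p+q)$ with a deformation quantization $\cO_h$, and let $E$ be a perfect complex supported in codimension $q$. We show that if $E$ deforms modulo $h^{N+1}$, then for $i\geq1$ the component of degree $2(n+i)$ of $\widehat A(M)\exp(-c(\cO_h))ch(E)$ is divisible by $h^{iN-\min(p+i,\,n-i)}$. Line bundles on smooth coisotropic subvarieties attain this exponent for all values of the parameters. The bound comes from an estimate in the Hodge filtration which, for projective $M$ over a number field, is the exact obstruction of order $N$ in $K$-theory. For a bundle on a smooth coisotropic subvariety we also show that order two suffices to lift the class to the cohomology of the null foliation, and we find the optimal depth of that lift.
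\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and $(M,\omega)$ is a smooth separated symplectic variety of dimension $2n$ over $k$. We fix a deformation quantization $\cO_h$, that is, a Zariski sheaf of flat complete $k[[h]]$-algebras with $\cO_h/h\cO_h=\cO_M$ whose commutator induces the Poisson bracket. Its Deligne--Fedosov class is written
$$
c(\cO_h)=\tfrac1h[\omega]+\omega_0+h\omega_1+h^2\omega_2+\ldots
$$
For a closed subset $Z\subset M$, let $K_0^Z(M)$ be the Grothendieck group of perfect complexes acyclic off $Z$, and let $H^\bullet_Z(M)$ be de Rham cohomology with supports. For $\xi\in K_0^Z(M)$ put
$$
\tau(\xi)=\widehat A(T_M)\exp(-c(\cO_h))\,ch(\xi)=\sum_{r,m}\tau_{r,m}h^m,
\qquad \tau_{r,m}\in H^{2r}_Z(M).
$$
Signs and the $\widehat A$-genus are normalized as in \cite{B}.

\bigskip\noindent
The basic example is $\xi=[j_*E]$, where $E$ is a vector bundle on a smooth coisotropic subvariety $j:Y\to M$ of codimension $q=n-p$. Let $\cN$ be the normal bundle, $\cF\simeq\cN^\vee$ the null foliation and $Q=T_Y/\cF$. By Riemann--Roch \cite[Section 2.2]{B}, $\tau(\xi)$ is the direct image of
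$$
\tau_Y(E)=\widehat A(Q)\exp\big(-\tfrac12c_1(\cN)-c(\cO_h)|_Y\big)\,ch(E).
$$
Denote by $F^s_\cF\Omega^\bullet_Y$ the $s$-th power of the ideal generated by the 1-forms vanishing on $\cF$ (the whole complex if $s\leq0$).

Baranovsky \cite[Theorem 1.1]{B} makes two assertions about a bundle $E$ such that $j_*E$ deforms to an $\cO_h$-module. First, $\tau(\xi)$ vanishes in degrees $>2n$. Second, the component of degree $2r$ of $\tau_Y(E)$ lifts to $H^{2r}(Y,F^r_\cF\Omega^\bullet_Y)((h))$. The Lagrangian case was treated earlier in \cite{BGKP}, \cite{BC}. The vanishing was extended to quantizable sheaves with arbitrary support by Baranovsky and Ginzburg \cite{BG}; see \cite{MSY} for a recent application. Both \cite{B} and \cite{BG} assume a quantization to all orders. Obstructions of finite order for individual bundles are studied in \cite{Bo}, \cite{BGP}, \cite{Pe} (orders one and two) and in \cite{BH} (for $Y=M$). Remark (ii) of \cite{B} asks how the theorem is related to quantization of order two.

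\bigskip\noindent
Here we determine what each order of quantization implies for $\tau$. Put $\cO_N=\cO_h/h^{N+1}\cO_h$. Say that $\xi\in K_0^Z(M)$ is \textit{quantizable to order} $N$ if it is the class of the derived reduction modulo $h$ of a perfect complex of $\cO_N$-modules acyclic off $Z$. This applies to a coherent sheaf that deforms to an $\cO_N$-module flat over $k[h]/h^{N+1}$, because local projective resolutions lift. Write $F^sH^\bullet_Z(M)$ for the image of $H^\bullet_Z(M,\Omega_M^{\geq s})$.

\begin{theorem}\label{main}
(a) If $\xi\in K^Z_0(M)$ is quantizable to order $N$, then
\begin{equation}\label{estimate}
\tau_{n+i,m}\in F^{\,n+i+iN-m}H_Z^{2(n+i)}(M)\qquad\text{for all } i\geq1,\ m\in\mathbb Z .
\end{equation}
In particular, if $Z$ has codimension $q=n-p$, then the component of degree $2(n+i)$ of $\tau(\xi)$ lies in
\begin{equation}\label{exponent}
h^{\,iN-\min(p+i,\;n-i)}\,H_Z^{2(n+i)}(M)[[h]].
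\end{equation}

\noindent
(b) Let $E$ be a vector bundle on a smooth coisotropic $Y$, and assume that $j_*E$ deforms to an $\cO_2$-module flat over $k[h]/h^3$. Then for all $r,m$ the coefficient of $h^m$ in the component of degree $2r$ of $\tau_Y(E)$ lifts to $H^{2r}(Y,F_\cF^{\,r-m}\Omega^\bullet_Y)$.

\medskip\noindent
(c) For all $p,q\geq0$, $N\geq1$ and $1\leq i\leq p+q$, the exponent in (\ref{exponent}) is attained by a line bundle on a smooth projective coisotropic subvariety of codimension $q$. In (b), order two cannot be replaced by order one, and $r-m$ cannot be replaced by $r-m+1$ for any $r,m$ with $|m|\leq r$.
\end{theorem}

Letting $N\to\infty$ in (a) gives the vanishing theorems of \cite{B} and \cite{BG}. For $m\leq0$, part (b) gives the lift of \cite{B} under a weaker hypothesis, and for $m<0$ the lift is deeper. For $m>0$ it corrects \cite{B}: the lift to $F_\cF^r$ asserted there can fail, even for the structure sheaf of an abelian surface (Example 2 in Section 4.4).

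The estimate (\ref{estimate}) is a consequence of the vanishing of a single class $o_N(\xi)$, defined in Section 2.3. It is the cocycle $\widehat A\exp(-c)\,ch(\xi)$ viewed in an explicit twisted de Rham complex. Our second result says that this class captures order $N$ exactly.

\begin{theorem}\label{exact}
Let $k$ be algebraic over $\mathbb Q$ and fix $N\geq0$. For arbitrary $M$ and $Z$, a class $\xi\in K_0^Z(M)$ is quantizable to order $N$ if and only if $o_N(\xi)=0$. If $Z=M$ is projective, this is equivalent to (\ref{estimate}).
\end{theorem}

Our strategy is to study the negative cyclic homology of $\cO_N$ over $k$, rather than over $k[h]$. It is obtained from that of $\cO_h$ by adjoining $h^{N+1}/u$, where $u$ is the periodicity variable. A pole of order $i$ in $u$ thus comes with a factor $h^{i(N+1)}$, which explains the term $iN$. Homogeneity in the Weyl algebra controls the Hodge filtration under the Gelfand--Fuks map. To identify the resulting class we extend the Algebraic Index Theorem of \cite{BNT} to the direction of $dh$.

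\bigskip\noindent
\textbf{Remarks.} (i) If $p\geq0$ and $\omega_m=0$ for all $m\geq1$, then $\tau$ contains no positive powers of $h$. By (\ref{exponent}), order $\min(p+2,n)$ then already forces vanishing in all degrees $>2n$.

(ii) The use of Goodwillie's theorem to relate deformations of $K$-classes to the Hodge filtration comes from the commutative theory \cite{BEK}, \cite{Mo}, \cite{Pr}. As there, Theorem \ref{exact} concerns classes: it does not say that a given sheaf deforms. The criterion (\ref{estimate}) is not sufficient over $\mathbb C$ (Example 3).

\bigskip\noindent
Section 2 fixes notation and defines $o_N$. Section 3 deals with the Weyl algebra and the Index Theorem. Section 4 contains the proofs of the two theorems and the examples.

\section{Preliminaries and notation.}

\subsection{A model for the filtered de Rham complex.}

By the Jouanolou--Thomason device \cite[Section 4]{W1} there is a torsor $\rho:\widetilde M\to M$ under a vector bundle with $\widetilde M$ affine. Put $\cA=\rho_*\Omega^\bullet_{\widetilde M}$. Let $F^s\cA$ be the $s$-th power of the ideal generated by $\rho^*\Omega^1_M$, with $F^s\cA=\cA$ for $s\leq0$. Then $\cA$ is a bounded commutative dg algebra and $F^{2n+1}\cA=0$. Over an affine open subset $\rho$ is trivial, so $\Omega_M^{\geq s}\to F^s\cA$ is a quasi-isomorphism on sections there. Since $\widetilde M$ is affine, $\Gamma(M,F^s\cA)$ computes $H^\bullet(M,\Omega_M^{\geq s})$.

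We regard all complexes as presheaves on affine open subsets. We compute $H_Z^\bullet$ by the relative \v Cech complex of a finite affine cover of $M$ containing a cover of $M\setminus Z$. This commutes with direct sums and products.

\subsection{Reduction to negative cyclic homology.}

Let $CC^-(A)=(C_\bullet(A)[[u]],b+uB)$ be the normalized negative cyclic complex of an algebra $A$ over $k$, in cohomological grading with $\deg u=2$. The Hochschild--Kostant--Rosenberg (HKR) map gives
\begin{equation}\label{hkr}
H^0_Z(CC^-(\cO_M))=\bigoplus_r H^{2r}_Z(F^r\cA)\,u^{-r}.
\end{equation}
The Goodwillie--Jones character assigns to $\xi$ an element $\widetilde{ch}(\xi)$ of this group, which lifts $ch(\xi)$; see \cite{W2} and Part I of \cite{BNT}.

\begin{lemma}\label{goodwillie}
If $\xi$ is quantizable to order $N$, then $\widetilde{ch}(\xi)$ lifts to $H^0_Z(CC^-(\cO_N))$. The converse holds if $k$ is algebraic over $\mathbb Q$.
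\end{lemma}
\textit{Proof.} On an affine open subset, the derived category of $\cO_N$-modules supported on $\{f_1=\ldots=f_s=0\}$ has a perfect generator. This is due to Lowen and Van den Bergh \cite{LV}: lifts of the $f_i$ generate a nilpotent Lie algebra, and a Chevalley--Eilenberg complex replaces the Koszul complex. The localization and Zariski descent arguments of \cite{TT} therefore apply to $\cO_N$. So the nonconnective $K$-theory of perfect $\cO_N$-complexes acyclic off $Z$ is the hypercohomology with supports of the presheaf of spectra $K(\cO_N(\cdot))$. The first assertion now follows from naturality of $K\to CC^-$.

Goodwillie's theorem \cite{Go}, \cite{CW} says that for a nilpotent ideal in a $\mathbb Q$-algebra this character identifies relative $K$-theory with relative negative cyclic homology over $\mathbb Q$. If $k$ is algebraic over $\mathbb Q$, cyclic homology over $k$ and over $\mathbb Q$ agree. Hence $K(\cO_N)$ is the homotopy fiber product of $K(\cO_M)$ and $CC^-(\cO_N)$ over $CC^-(\cO_M)$. This remains true with supports, and the Mayer--Vietoris sequence gives the converse. $\square$

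\subsection{The obstruction class.}

In Section 3.1 we will obtain global closed forms $\omega_m\in F^{1-m}\cA^2$ for $m\geq-1$, and $\widehat A_r\in F^r\cA^{2r}$, which represent the components of $c(\cO_h)$ and $\widehat A(T_M)$. Put
$$
c=\sum\omega_mh^m,\qquad c'=\partial_hc,\qquad \gamma=\exp(-c/u)\sum\widehat A_ru^{-r}.
$$
With $a_+=\max(a,0)$, define
$$
\oT_N=\Big\{\sum_{r,m\in\mathbb Z}\alpha_{r,m}h^mu^{-r}\ :\ \alpha_{r,m}\in F^{\,r-m+N(r-n)_+}\cA\Big\}.
$$
The sums may be infinite in $m$. In a given total degree only finitely many $r$ occur. Let $\oT_\infty\subset\oT_0$ be the part with $r\leq n$, so that $\oT_\infty\subset\oT_N\subset\oT_0$. Adjoin an odd variable $\theta=dh/u$ of degree $-1$ and set
$$
T_N=\oT_N\oplus\theta\,\oT_N,\qquad D=d+\theta(u\partial_h+c').
$$
Both $u\partial_h$ and multiplication by $c'$ preserve $\oT_N$, so $T_N$ is a complex for $0\leq N\leq\infty$. We have $\gamma\in\oT_0$ and $D\gamma=0$. Thus multiplication by $\gamma$ is a chain map $\bigoplus_rF^r\cA\,u^{-r}\to T_0$.

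\medskip\noindent
\textbf{Definition.} The class $o_N(\xi)$ is the image of $\gamma\cdot\widetilde{ch}(\xi)$ in $H^0_Z(T_0/T_N)$.

\section{Lie algebra cohomology and the Index Theorem.}

\subsection{Weights and the Gelfand--Fuks map.}

Let $\cD$ be the polynomial Weyl algebra over $k[h]$ on $x_1,\ldots,x_n,y_1,\ldots,y_n$, with $[y_i,x_j]=\delta_{ij}h$, and let $S=\cD/h\cD$. Give $x_i,y_i$ \textit{weight} 1 and $h$ weight 2. The Lie algebra of $k[h]$-linear derivations of $\cD$ is
$$
\g=\tfrac1h\cD\big/\tfrac1hk[h]=\bigoplus_{i\geq-1}\g_i,\qquad \g_0=\spl=Lie(Sp_{2n}).
$$
The complexes in this section are rational $Sp_{2n}$-modules graded by weight. \textit{All maps and all Lie cochains are required to preserve weight.} Cochain complexes are totalized by taking the product over the number of Lie arguments.

A \textit{homotopy module} is such a complex $V$ with an equivariant $L_\infty$-action of $\g$ for which $\spl$ acts by the derivative of the group action and the higher operations vanish on $\spl$. A morphism $V\to V'$ is a cocycle of degree zero in $C^\bullet(\g,\spl;Hom(V,V'))$. We use two standard consequences of the perturbation lemma. Such structures transfer along equivariant homotopy equivalences. A morphism whose component without Lie arguments is an equivariant homotopy equivalence is invertible up to homotopy. Both statements also hold linearly over a dg algebra with trivial $\g$-action.

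By \cite[Section 3]{BK}, $\cO_h$ is the sheaf of flat sections of the bundle of completed Weyl algebras associated with a transitive Harish-Chandra torsor on $M$. Its structure group is an extension of $Sp_{2n}$ by a pro-unipotent group. On the affine variety $\widetilde M$ it therefore reduces to an $Sp_{2n}$-torsor with a flat connection form $\eta=\sum_{i\geq-1}\eta_i$, where $\eta_i$ takes values in $\g_i$. The component $\eta_{-1}$ is the pull-back of the solder form of $M$, so it lies in $F^1$.

For a homotopy module $V$ let $\cA(V)$ be the complex of basic $V$-valued forms on this torsor, completed in the direction of increasing weight, with differential twisted by $\eta$. The Gelfand--Fuks map, which substitutes $\eta$ into all Lie arguments, makes $\cA(\cdot)$ a dg functor. Applied to the extension cocycle $c_{Lie}\in C^2(\g,\spl;\frac1hk[h])$ and to the Chern--Weil cocycles of the $\widehat A$-genus, it gives the forms $c$ and $\widehat A_r$. We write $\gamma_{Lie}$ for the cochain that gives $\gamma$.

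Define the \textit{level} of a homogeneous element of $V$ to be its weight plus its degree. Filter $\cA(V)$ by level, giving $F^s\cA$ level $\geq2s$.

\begin{lemma}\label{level}
A cochain of total degree $e$ in $C^\bullet(\g,\spl;Hom(V,V'))$ induces a map $\cA(V)\to\cA(V')$ which raises level by at least $e$.
\end{lemma}
\textit{Proof.} Evaluated on $a$ arguments of weights $i_1,\ldots,i_a$, the cochain changes degree by $e-a$ and weight by $\sum i_l$. So it changes level by $e+\sum(i_l-1)$. Arguments of weight zero do not occur, because the cochain is relative. Those of positive weight contribute $i_l-1\geq0$. An argument of weight $-1$ contributes $-2$, and this is compensated by $\eta_{-1}\in F^1$. $\square$

\medskip\noindent
In particular $\omega_m\in F^{1-m}\cA$ and $\widehat A_r\in F^r\cA$, as claimed in Section 2.3.

\subsection{Cyclic complexes of truncated Weyl algebras.}

Give $u$ weight 0 and $\theta$ weight 2. The dg algebra $\KK=k[h^{\pm1},u^{\pm1},\theta]$, with $\theta^2=0$ and differential $u\theta\partial_h$, has dg subalgebras
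$$
\BB=k[h,u,\theta],\qquad \BB_N=\BB[h^{N+1}/u],\qquad \LL=\BB[h^{-1}].
$$
Put $t=h/u$. The elements $h,u,\theta,t$ have levels $2,2,1,0$. Since $\BB_0=k[u,t,\theta]$ and $dt=\theta$, setting $t=\theta=0$ is a quasi-isomorphism $\BB_0\to k[u]$.

Let $U$ be the space of polynomial differential forms on $Spec\,S$, with $l$-forms in degree $-l$. The level of a form is the degree of its coefficients. Hence $U\otimes\BB_0$ has level $\geq0$.

\begin{lemma}\label{model}
There is a $\BB$-linear homotopy module $V=U\otimes\BB$, semi-free over $\BB$ and equipped with a unit morphism $\BB\to V$, with the following properties.

(1) $V\simeq CC^-(\cD)$, and $V/\theta V$ is equivalent to the negative cyclic complex of $\cD$ over $k[h]$.

(2) $V_N=U\otimes\BB_N$ is equivalent to $CC^-(\cD/h^{N+1})$, and $\cA(V_N)\simeq CC^-(\cO_N)$. The inclusion $V_N\subset V_0$ corresponds to reduction modulo $h$.

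(3) The unit $k[u^{\pm1}]\to V[u^{-1}]=V_0[u^{-1}]$ is a homotopy equivalence. There is a $k[u^{\pm1}]$-linear morphism $\nu:V[u^{-1}]\to k[u^{\pm1}]$ which preserves the class of the unit and whose restriction to $V_0$ induces (\ref{hkr}).
\end{lemma}
\textit{Proof.} Work in the derived $\infty$-category of graded $(\g,Sp_{2n})$-modules. Hochschild homology with its circle action is a symmetric monoidal functor of algebras and commutes with geometric realizations. Hence $HH(\cD)$ is a module over $HH(k[h])$, and for a graded $k[h]$-algebra $R$
\begin{equation}\label{kunneth}
HH(\cD\otimes_{k[h]}R)\simeq HH(\cD)\otimes^L_{HH(k[h])}HH(R).
\end{equation}
Similarly, base change along $HH(k[h])\to k[h]$ gives Hochschild homology over $k[h]$. In our cases the weights are non-negative and each weight has finite dimensional homology. So the same formulas hold for the homotopy fixed points $CC^-$.

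The multiplicative HKR theorem \cite{TV} identifies $CC^-$ of a free commutative dg algebra with its de Rham algebra, with $u$ times the de Rham differential added to the internal one. Thus $CC^-(k[h])=\BB$. Resolve $k[h]/h^{N+1}$ by $k[h,\epsilon]$ with $\epsilon\mapsto h^{N+1}$. Its negative cyclic complex is $\BB[\epsilon,\sigma]$, where $\deg\sigma=-2$ and
$$
\epsilon\mapsto h^{N+1}+u\sigma,\qquad \sigma\mapsto-(N+1)h^N\theta .
$$
Since $h^{N+1}+u\sigma$ is not a zero divisor, the substitution $\epsilon=0$, $\sigma=-h^{N+1}/u$ is a quasi-isomorphism onto $\BB_N$. It is compatible with the maps of resolutions for different $N$.

Graded by level, $\BB$ is a connected cochain algebra and $CC^-(\cD)$ is bounded below. So $CC^-(\cD)$ has a minimal semi-free $\BB$-model $V$, which can be chosen equivariantly by complete reducibility. Its space of generators is the cohomology of $CC^-(\cD)\otimes^L_\BB k=HH(S)$, which is $U$. Transferring the $\g$-action to $V$ gives (1) and the local part of (2).

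Sending a tensor of sections of $\cO_N$ to the tensor of the corresponding flat sections defines a map $CC^-(\cO_N)\to\cA(CC^-(\cD/h^{N+1}))$. It suffices to check that this is a quasi-isomorphism on Hochschild complexes. Filter both sides by the total power of $h$; the filtration is finite in each degree. By the K\"unneth and HKR theorems we are reduced to $\Omega^l_M\to\cA(\Omega^l_S)$. This is the de Rham resolution of $\Omega_M^l$ by its jets, pulled back along $\rho$.

Finally, $V_0\simeq CC^-(S)$, and HKR identifies $V_0[u^{-1}]$ with $\Omega_S^\bullet[u^{\pm1}]$. The Poincar\'e Lemma gives the first claim of (3). For $\nu$, compose with the morphism $\Omega_S^\bullet\to k$ which contracts an $l$-form with $l$ Lie arguments and evaluates at the origin. As $\eta_{-1}$ is the solder form, this sends the jet of a form $\alpha$ on $M$ to $\rho^*\alpha$. $\square$

\subsection{The Index Theorem in the direction of $dh$.}

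We use two known facts. The Hochschild homology of $\cD[h^{-1}]$ over $k[h^{\pm1}]$ is free of rank one and lies in degree $-2n$. Next, the Algebraic Index Theorem \cite[Part II, Theorem 3.3.1]{BNT} (see also \cite[Section 3.3]{B}) provides a $k[h^{\pm1},u]$-linear morphism of homotopy modules, the \textit{trace density},
\begin{equation}\label{bnt}
(V/\theta V)[h^{-1}]\to u^{-n}k[h^{\pm1},u],
\end{equation}
whose value on the unit is cohomologous to $\gamma_{Lie}$ in $C^\bullet(\g,\spl;k[h^{\pm1},u^{\pm1}])$. In \cite{BNT} the algebra is completed and defined over $\mathbb C$. Our form follows by restricting to polynomials and taking the weight preserving part, and it is insensitive to extension of scalars from $\mathbb Q$.

We need the following extension of (\ref{bnt}) from $V/\theta V$ to $V$.

\begin{proposition}\label{index}
There is a $\BB$-linear morphism of homotopy modules
$$
\mu:V\to\big(u^{-n}\LL,\ d+\theta c'_{Lie}\big)
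$$
which becomes a homotopy equivalence after inverting $h$, and such that $\mu(1)$ is cohomologous to $\gamma_{Lie}$ in $(C^\bullet(\g,\spl;\KK),d+\theta c'_{Lie})$.
\end{proposition}
\textit{Proof.} Abbreviate $C^\bullet(\g,\spl;\cdot)$ to $C(\cdot)$.

\step{1} The complex $V/(u,\theta)=U[h]$ computes Hochschild homology over $k[h]$. The constant volume form $vol\in U$ has degree $-2n$ and weight $2n$. It is a cycle, since $hU[h]$ has weight $>2n$ in degree $1-2n$. There is nothing in lower degree, so $vol$ generates the homology of $U[h^{\pm1}]$.

Choose an equivariant $k[h^{\pm1}]$-linear contraction onto this homology, satisfying the usual side conditions, and extend it linearly to $U\otimes\LL$. Apply the perturbation lemma. The series terminate in each Lie degree, because $U$ is bounded and $\theta^2=0$. The side conditions ensure that the resulting maps are $\LL$-linear. Identifying $vol$ with $h^nu^{-n}$, we obtain an equivalence
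$$
\mu:V[h^{-1}]\to(u^{-n}\LL,\ d+\alpha)
$$
for some cocycle $\alpha\in C(\LL)$ of degree one. As $\g$ has no $Sp_{2n}$-invariants, $C^1(\g,\spl;k[h^{\pm1}])=0$, and so $\alpha\equiv0$ modulo $\theta$. The only cochains of degree zero in $C(k[h^{\pm1},u])$ are scalars. Hence, after rescaling, $\mu$ is homotopic to (\ref{bnt}) modulo $\theta$. In particular $\mu(1)$ has constant term 1.

\step{2} Since $d\log\mu(1)=-\alpha$, the element $\log\mu(1)$ is a cocycle in $C(\KK/\LL)$. Its class does not depend on $(\mu,\alpha)$. Indeed, two equivalences with rank one modules differ by a homotopy and by multiplication by a unit of $C(\LL)$.

Likewise $d\log\gamma_{Lie}=-\theta c'_{Lie}$, so $\lambda=\log\mu(1)-\log\gamma_{Lie}$ is a cocycle in $C(\KK/\LL)$. We claim that it is exact. The cohomology of $\KK/\LL$ is
$$
u^{-1}k[h^{\pm1}]\ \oplus\ \bigoplus_{i\geq2}k\,u^{-i}\ \oplus\ \bigoplus_{i\geq1}k\,\theta h^{-1}u^{-i}.
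$$
The first two summands are detected modulo $\theta$, where $\lambda$ is exact by (\ref{bnt}). Since $\log\gamma_{Lie}$ does not involve $\theta$, it remains to prove the vanishing of the coefficients
$$
\beta_i(\cD)\in H^{2i+1}(\g,\spl;k)
$$
of $\theta h^{-1}u^{-i}$ in the class of $\log\mu(1)$.

\step{3} Let $\cD^-$ be $\cD$ with its $k[h]$-structure twisted by $h\mapsto-h$. This substitution fixes $\theta/h$, so $\beta_i(\cD^-)=\beta_i(\cD)$. The algebra $\cD'=\cD\otimes_{k[h]}\cD^-$ is a Weyl algebra in $4n$ variables. Let $\g'$ be its Lie algebra of derivations and $\Delta:\g\to\g'$ the diagonal action. By (\ref{kunneth}), the tensor product of the equivalences $\mu$ for $\cD$ and $\cD^-$ is such an equivalence for $\cD'$ with its $\g$-action. By the independence shown in Step 2,
$$
\Delta^*\beta_i(\cD')=2\beta_i(\cD).
$$

We show that $\Delta^*$ kills every weight preserving relative $k$-valued cochain $\varphi$ of odd degree. Let $X$ and $X'$ be the spans of $a\otimes1+1\otimes a$ and of $a\otimes1-1\otimes a$ respectively, for $a\in\cD$ of weight one. These are dual Lagrangian subspaces of the space of generators. We have $\Delta(f/h)=(f\otimes1-1\otimes f)/h$, so $\Delta(\g)$ lies in the image $\mathfrak p\subset\g'$ of $\frac1h(X',h)$, where $(X',h)$ is the ideal generated by $X'$ and $h$.

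Introduce a second grading, in which $X,X',h$ have degrees $0,1,1$. The cochain $\varphi$ preserves weight and is invariant under the center of $GL(X)\subset Sp_{4n}$, so it has degree zero for this grading. But $\mathfrak p$ is non-negatively graded. Hence $\varphi|_{\mathfrak p}$ factors through the degree zero part of $\mathfrak p$ modulo $\mathfrak{gl}(X)$, which is
$$
X^\vee\ \oplus\ \bigoplus_{l\geq2}Sym^lX\otimes X^\vee\ \oplus\ \bigoplus_{l\geq1}Sym^lX .
$$
Now we use the classical argument of Gelfand and Fuks \cite{Fu}. Consider a nonzero $GL(X)$-invariant alternating form with $a$ arguments in $X^\vee$ and $a'$ arguments in the other summands. It is a combination of complete contractions. Each of the $a'$ arguments has more factors $X$ than $X^\vee$, so $a\geq a'$. By skew-symmetry no two of the first $a$ arguments are contracted with the same symmetric tensor, so $a\leq a'$. The degree $a+a'$ is therefore even. Thus $\varphi|_{\mathfrak p}=0$, and $\beta_i(\cD)=0$.

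\step{4} We can now write $\lambda=\lambda_0+d\lambda_1$ with $\lambda_0\in C(\LL)$ and $\lambda_1\in C(\KK)$, where $\lambda_0$ and $d\lambda_1$ have zero constant term. Replace $\mu$ by $e^{-\lambda_0}\mu$. Then $\alpha$ becomes $\alpha+d\lambda=\theta c'_{Lie}$, and $\mu(1)$ becomes $\gamma_{Lie}\,e^{d\lambda_1}$, which is cohomologous to $\gamma_{Lie}$. $\square$

\section{Proof of the main results.}

\subsection{Comparison of the cyclic and de Rham complexes.}

Put $\cV_N=\cA(V_N)$ and $\cV_\infty=\cA(V)$, and let $\oV_N=\cV_N/\theta\cV_N$. Extend $\mu$ to $V[u^{-1}]\to\KK$, and keep the letter $\mu$ for its Gelfand--Fuks image. The part of $\cA(\KK)$ of level $\geq0$ is exactly $T_0$. By Lemma \ref{level} and Proposition \ref{index}, $\mu(\cV_\infty)\subset T_\infty$. Multiplying by powers of $h^{N+1}/u$ gives
$$
\mu(\cV_N)\subset T_N .
$$
Let $\Lambda=\prod_mF^{n-m}\cA\,h^mu^{-n}$ be the part of $\oT_0$ with $r=n$. Then
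$$
\oT_0=\bigoplus_{i\in\mathbb Z}t^i\Lambda,\qquad \oT_\infty=\bigoplus_{i\leq0}t^i\Lambda,\qquad
\Lambda/h\Lambda=\bigoplus_sgr^s_F\cA\;h^{n-s}u^{-n}.
$$
Taking the coefficient of $u^{-n}$ modulo $\theta$, we get from $\mu$ a $k[h]$-linear chain map $\cA(U[h])\to\Lambda$.

\begin{lemma}\label{lattice}
The induced map $\cA(U)\to\Lambda/h\Lambda$ is a quasi-isomorphism.
\end{lemma}
\textit{Proof.} The source is equivalent to the Hochschild complex of $\cO_M$, and $gr_F^s\cA\simeq\Omega^s_M[-s]$. In degree $-l$ the map on cohomology is therefore a map $\phi_l:\Omega_M^l\to\Omega_M^{2n-l}$.

A form on $M$ is represented by its jet in $\cA(\Omega_S^l)$, which we carry to $\cA(U)$ by an equivalence of homotopy modules. By Lemma \ref{level}, elements of positive level are sent to zero in $\Lambda/h\Lambda$. So $\phi_l$ depends only on the constant term of the jet, that is, $\phi_l$ is $\cO_M$-linear. Moreover $\phi_{2n}(\omega^n)$ is a nonzero constant, since $vol$ generates the homology of $U[h^{\pm1}]$.

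The maps $\phi_l$ commute with the Bockstein operators for $h$. On the target the Bockstein operator is $d$. On the source it is Brylinski's differential, which equals $\pm*d*$ for the symplectic star operator $*$ \cite{Br}. Thus $\phi\circ*$ is an $\cO_M$-linear endomorphism of $\Omega^\bullet_M$ which commutes with $d$ up to sign and is a nonzero scalar on functions. Since $\Omega_M^{s+1}$ is spanned over $\cO_M$ by exact forms, by induction it is a nonzero scalar in every degree. $\square$

\begin{proposition}\label{criterion}
A class $x\in H^0_Z(CC^-(\cO_M))$, viewed through (\ref{hkr}), lifts to $H^0_Z(CC^-(\cO_N))$ if and only if $\gamma x$ vanishes in $H^0_Z(T_0/T_N)$.
\end{proposition}
\textit{Proof.} By Lemma \ref{model} we may regard $x$ as an element of $H^0_Z(\cV_0)$. It lifts if and only if it vanishes in $H^0_Z(\cV_0/\cV_N)$.

\step{1} The map $\mu:\cV_0/\cV_N\to T_0/T_N$ is a quasi-isomorphism. It suffices to check this modulo $\theta$, where the map is
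$$
\bigoplus_{i\geq1}t^i\cA(U[h]/h^{iN})\ \to\ \bigoplus_{i\geq1}t^i\Lambda/h^{iN}\Lambda .
$$
Filter by the order of the pole in $u$, and then by powers of $h$. These filtrations are finite in each degree, and on graded pieces we find the map of Lemma \ref{lattice}. Hence $x$ lifts if and only if $\mu(x)$ vanishes in $H^0_Z(T_0/T_N)$.

\step{2} The morphisms $\mu$ and $\gamma_{Lie}\nu$ from $V[u^{-1}]$ to $(\KK,d+\theta c'_{Lie})$ take cohomologous values on the unit. By Lemma \ref{model}(3) they are homotopic. By Lemma \ref{level} the homotopy sends $\cV_0$ to the part of level $\geq-1$, which is
$$
T_0'=T_0+\theta u^{-1}T_0 .
$$
So $\mu(x)-\gamma x$ lies in the image of the connecting map
$$
\delta:H^{-1}_Z(T_0'/T_0)\to H^0_Z(T_0).
$$
It remains to show that the image of $\delta$ is contained in the image of $H^0_Z(T_\infty)$, since $T_\infty\subset T_N$.

\step{3} Up to a shift, multiplication by $\theta u^{-1}$ identifies $T_0'/T_0$ with
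$$
\oT_0/u\oT_0=G_-\oplus G_+,\qquad G_-=\bigoplus_{i<0}t^i\Lambda/h\Lambda,\quad G_+=\bigoplus_{i\geq0}t^i\Lambda/h\Lambda .
$$
The summand $G_-$ corresponds to the quotient of the subcomplex $\theta h^{-1}\oT_\infty\subset T_0'$ by $\theta\oT_\infty$. Hence on $H_Z^\bullet(G_-)$ the map $\delta$ factors through $H^0_Z(T_\infty)$.

Put $\cV_0'=\cV_0+\theta u^{-1}\cV_0$, so that $\mu(\cV_0')\subset T_0'$. In the same way $\cV_0'/\cV_0$ is identified with $\oV_0/u\oV_0=\cA(U[t])$. The composition of $\mu$ with the projection to $G_+$ is triangular with respect to powers of $t$, and its diagonal entries are the map of Lemma \ref{lattice}. So it is a quasi-isomorphism. Consequently $H_Z^\bullet(T_0'/T_0)$ is spanned by $H_Z^\bullet(G_-)$ and the image of $H_Z^\bullet(\cV_0'/\cV_0)$.

Finally, $\delta$ vanishes on that image. Indeed, $\cV_0'/\cV_0=\theta u^{-1}\cV_0/\theta\cV_0$, so its connecting map factors through $H_Z^0(\theta\cV_0)\to H_Z^0(\cV_0)$. This map is zero, because the quasi-isomorphism $\cV_0\to\cA(U[u])$ induced by $\BB_0\to k[u]$ kills $\theta\cV_0$. $\square$

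\subsection{The Hodge estimate and its converse.}

\textbf{Proof of Theorem \ref{main}(a).} By Lemma \ref{goodwillie} and Proposition \ref{criterion}, $o_N(\xi)=0$. Set $\theta=0$ and take the coefficient of $h^mu^{-n-i}$. This shows that the lift of $\tau_{n+i,m}$ to $H_Z^\bullet(F^{n+i-m}\cA)$ vanishes in the cohomology of $F^{n+i-m}\cA/F^{n+i+iN-m}\cA$, which gives (\ref{estimate}).

We have $H^a_Z(M,\Omega^s_M)=0$ if $a<q$ or $s>2n$. Hence $\tau_{n+i,m}\neq0$ requires
$$
n+i+iN-m\leq\min(2n+2i-q,\ 2n),
$$
which is (\ref{exponent}). $\square$

\bigskip\noindent
\textbf{Proof of Theorem \ref{exact}.} The first assertion follows from Lemma \ref{goodwillie} and Proposition \ref{criterion}. Let $Z=M$ be projective and assume (\ref{estimate}). We must show that $o_N(\xi)=0$.

The definition of $T_N$ makes sense for any bounded commutative dg algebra $A$ with a finite multiplicative filtration and cocycles $\omega_m\in F^{1-m}A^2$. Further cocycles $v_r\in F^rA^{2r}$ define a class $[e^{-c/u}\sum v_ru^{-r}]\in H^0(T_0/T_N)$. For $A=\Gamma(M,\cA)$ and $v$ representing $\widehat A\cdot\widetilde{ch}(\xi)$, this class is $o_N(\xi)$.

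Its vanishing is unaffected by filtered quasi-isomorphisms of algebras, and by extension of scalars to $\mathbb C$ (apply a $k$-linear retraction $\mathbb C\to k$ to a primitive). It also depends only on the classes of the cocycles in the cohomology of the respective $F^sA$. Indeed, cocycles $z$ and $z+dw$ are the images of $z+d(\varepsilon w)$ under the filtered quasi-isomorphisms $A\otimes\Omega^\bullet_{k[\varepsilon]}\to A$ given by $\varepsilon=0$ and $\varepsilon=1$.

Over $\mathbb C$, both $\Gamma(M,\cA)$ and the algebra of smooth forms on $M(\mathbb C)$ map to the algebra of smooth forms on $\widetilde M(\mathbb C)$. Filter the latter by powers of the ideal generated by the $(1,0)$-forms of $M$. Both maps are filtered quasi-isomorphisms, by the Poincar\'e Lemma along the fibers, the Dolbeault theorem and GAGA. By the $\partial\bar\partial$-lemma \cite{DGMS}, the subalgebra of $\partial$-closed forms on $M(\mathbb C)$ maps by filtered quasi-isomorphisms both to all forms and to $H^\bullet(M)$. We may therefore take $A=H^\bullet(M)$ with zero differential. Then (\ref{estimate}) says that our cocycle lies in $T_N$. $\square$

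\subsection{The lift along the null foliation.}

\textbf{Proof of Theorem \ref{main}(b).} We may assume that $E$ has constant rank $e>0$. On the affine variety $\widetilde Y=\rho^{-1}(Y)$ consider the inverse image of the foliation $\cF$. As in Section 2.1, global forms on $\widetilde Y$ with the corresponding filtration compute $H^\bullet(Y,F^s_\cF\Omega_Y^\bullet)$.

\step{1} Let $J=\ker(\cO_h\to\cO_Y)$. For $a\in J$ and a section $v$ of $E$ with lift $\tilde v$, put $\nabla_av=(a\tilde v)/h$ modulo $h$; compare \cite{BGP}, \cite{BGKP}. The operator $\nabla_a$ has symbol $\{a,\cdot\}|_Y$, and
$$
\nabla_{ga}=g\nabla_a,\qquad\nabla_h=1,\qquad[\nabla_a,\nabla_b]=\nabla_{[a,b]/h}.
$$
The last identity uses the deformation modulo $h^3$. The kernel $J^2+h\cO_h$ of $J\to\cF$ acts by scalars, so $\mathbb P(E)$ acquires a flat connection along $\cF$. The bundle $Q$ has the flat Bott connection along $\cF$. Extend both to connections on $\widetilde Y$; their curvatures lie in $F_\cF^1$. By Chern--Weil theory, the components of degree $2r$ of $\widehat A(Q)$ and of $ch(E)\exp(-c_1(E)/e)$ lift to $F_\cF^r$.

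\step{2} We show that $\kappa=\frac1ec_1(E)-\frac12c_1(\cN)-\omega_0|_Y$ lifts to $F_\cF^1$. This adapts Step 3 of \cite[Section 4.4]{B} to order two.

The formal Darboux theorem \cite[Lemma 4.1]{B}, whose proof for $(\cO_h,J)$ does not use a module, identifies the completion of this pair at a point of $Y$ with $(\widehat\cD,\mathcal J)$, where $\mathcal J=(y_1,\ldots,y_q,h)$. The variables $x_1,\ldots,x_q$ are coordinates along the leaves. Denote the remaining $2p$ coordinates on $Y$ by $w$. The operators $\nabla_{y_1},\ldots,\nabla_{y_q}$ commute, so $E$ has a formal frame annihilated by them. As in \cite[Section 4.2]{B}, the choices of an isomorphism and of such a frame form a transitive Harish-Chandra torsor on $Y$. We compute its Lie algebra $\mathfrak l$.

Write elements of $\widehat\cD$ as Weyl symbols $f=f_0+hf_1+\ldots$. If $ad(f/h)$ preserves $\mathcal J$, the vector field $v_f=\{f_0,\cdot\}$ is tangent to $Y$ and preserves $\cF$. Put
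$$
\pi(f)=v_f+\tfrac12\,div_\cF(v_f)+f_1|_Y,
$$
where the divergence is taken with respect to the leafwise form $dx_1\wedge\ldots\wedge dx_q$. The Moyal bracket agrees with the Poisson bracket modulo $h^2$, so $f/h\mapsto\pi(f)$ is a Lie homomorphism. For $f\in\mathcal J$, the formula $g*f=gf+\frac h2\{g,f\}+\ldots$ gives $\pi(g*f)=g_0\pi(f)$. Hence $\pi(f)=\nabla_f$ in our frame, as both sides agree on $y_1,\ldots,y_q,h$.

It follows that $\mathfrak l$ consists of the pairs
$$
\big(ad(f/h),\ \pi(f)+P\big),\qquad P\in\mathfrak{gl}_e(k[[w]]).
$$
The pairs $(f,P)$ form a central extension of $\mathfrak l$. The classes $\frac1ec_1(E)$, $c_1(\cN)$ and $\omega_0|_Y$ are the Gelfand--Fuks images of the cocycles $-\chi([\cdot,\cdot])$, where $\chi$ is respectively
$$
\tfrac12div_\cF(v_f)(0)+f_1(0)+\tfrac1etr\,P(0),\qquad div_\cF(v_f)(0),\qquad f_1(0).
$$
So $\kappa$ corresponds to $\chi=\frac1etr\,P(0)$. The matrix part of the bracket of $(f,P)$ and $(g,P')$ is $v_fP'-v_gP+[P,P']$. Its trace vanishes at the origin whenever $v_f(0)$ and $v_g(0)$ are tangent to the leaf, because $P$ and $P'$ depend only on $w$. Thus $\kappa$ is represented on $\widetilde Y$ by a closed 2-form which vanishes on the foliation, that is, which lies in $F^1_\cF$.

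\step{3} Write
$$
\tau_Y(E)=\widehat A(Q)\cdot ch(E)e^{-c_1(E)/e}\cdot\exp\Big(-\tfrac1h\omega|_Y+\kappa-\sum_{m\geq1}h^m\omega_m|_Y\Big).
$$
The form $\omega|_Y$ lies in $F_\cF^2$. So for every $m$ the coefficient of $h^m$ in the last exponent lifts to $F_\cF^{1-m}$; for $m\geq1$ this is no condition. Multiplying the lifts proves (b). $\square$

\subsection{Examples and end of proof.}

The first two examples prove Theorem \ref{main}(c).

\bigskip\noindent
\textbf{Example 1.} Let $C$ be an elliptic curve, $A=A'=C^n$, and $M=A\times A'$. Take $\omega=\sum a_l\wedge b_l$, where $a_l$ and $b_l$ are invariant 1-forms on the factors of $A$ and $A'$. Let $Y=A\times Y'$ with $Y'=\{0\}^q\times C^p$. Given $i$ and $N$, put
$$
s=\min(i,q-i)_+,\qquad \alpha=\sum_{l=1}^sa_l\wedge a_{i+l}.
$$
Let $L$ be the exterior product on $A$ of line bundles of degree one on the factors $s+1,\ldots,i$. Define $L'$ on $A'$ in the same way using the factors $q+1,\ldots,i$. Empty products are trivial.

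Start with the Moyal product for the invariant bivector inverse to $\frac1h\omega+h^{N-1}\alpha$. Functions on $A$ commute for this product. If $g$ runs over the transition functions of $L$, the automorphisms $\exp(h^Nad\log g)$ involve only derivatives of $\log g$ and form a cocycle. Let $\cO_h$ be obtained by regluing along it. By Deligne's description \cite{De} of the difference of two characteristic classes,
$$
c(\cO_h)=\tfrac1h\omega+h^{N-1}\alpha\pm h^Nc_1(L).
$$
Modulo $h^{N+1}$, this quantization coincides with the Moyal quantization $\cO_h^0$ of $\omega$. The latter contains the functions on $A'$ as a subalgebra, and $\cO_h^0\otimes_{\cO_{A'}}L'|_{Y'}$ quantizes the pull-back $E$ of $L'$ to $Y$. So $j_*E$ has a flat deformation over $\cO_N$.

The class $\tau_Y(E)=\exp(c_1(L')-c(\cO_h)|_Y)$ is an exterior product of classes on separate factors of $Y$. The top nonzero components of the nontrivial factors are as follows:
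$$
\begin{array}{l|cccc}
\text{number of factors}& s&\min(i,q)-s&(i-q)_+&p-(i-q)_+\\ \hline
\text{degree}&2&2&4&2\\
\text{power of }h&N-1&N&N&-1
\end{array}
$$
Hence the component of degree $2(p+i)$ is a nonzero class times $h$ to the power
$$
iN-s-p+(i-q)_+=iN-\min(p+i,n-i).
$$
For $p=0$, $q=2$ and $i=N=1$ we get $\tau_Y(E)=1-\alpha$, while $F_\cF^1=0$. So (b) fails at order one.

\bigskip\noindent
\textbf{Example 2.} Let $Y=M$ be an abelian surface and $E=\cO_M$. Then $E$ is quantized by $\cO_h$, and $F_\cF$ is the Hodge filtration. By \cite[Theorem 1.8]{BK}, on a projective variety the images of $\omega_0,\omega_1,\ldots$ under a fixed projection $H^2\to F^1H^2$ can be prescribed arbitrarily. Since $\omega_0\in F^1$, we may take $\omega_0$ ample.

Theorem \ref{main}(a) gives $c(\cO_h)^2=0$, so $2\omega\,\omega_1=-\omega_0^2\neq0$. As $F^3H^4(M)=0$, it follows that $\omega_1\notin F^1H^2(M)$. Thus the component $-c(\cO_h)$ of degree two of $\tau_Y(E)$ does not lift to $F_\cF^1$.

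Now take the product of $r$ such quantized surfaces. The K\"unneth component of $\tau_Y(E)$ in $(H^2)^{\otimes r}$ is $\pm c(\cO_h)^{\otimes r}$. The classes $\omega,\omega_0,\omega_1$ have nonzero images in $gr_F^2,gr_F^1,gr_F^0$ respectively. So for $|m|\leq r$ the coefficient of $h^m$ has nonzero image in $gr_F^{r-m}$. This completes the proof of Theorem \ref{main}. $\square$

\bigskip\noindent
\textbf{Example 3.} Let $M$ be an abelian variety of dimension $2n\geq4$ over $\overline{\mathbb Q}$ with the Moyal quantization, and let $x\in M(\mathbb C)\setminus M(\overline{\mathbb Q})$. The class $\xi=[\cO_x]-[\cO_0]$ on $M_{\mathbb C}$ has $\tau(\xi)=0$. We claim that it is not quantizable to order one.

The Hochschild class of $\xi$ over $\overline{\mathbb Q}$ has a K\"unneth component in $HH_{-1}(M)\otimes\Omega^1_{\mathbb C/\overline{\mathbb Q}}$. This component lies in $H^{2n}(M,\Omega_M^{2n-1})\otimes\Omega^1_{\mathbb C/\overline{\mathbb Q}}$ and is Serre dual to the nonzero map $x^*:H^0(M,\Omega_M^1)\to\Omega^1_{\mathbb C/\overline{\mathbb Q}}$. If $\xi$ lifted, some nonzero $z\in H^{2n}(M,\Omega_M^{2n-1})$ would lift to the cohomology of $\cV_1/u\cV_1$, and hence to that of its quotient $\cV_\infty/(u,h)$.

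The map $\mu$ sends this quotient to the cone of multiplication by $c'$ on $\Lambda/h\Lambda$. So $c'$ would annihilate $\phi_{2n-1}(z)\in H^{2n}(M,\Omega_M^1)$, which is nonzero by Lemma \ref{lattice}. In particular $\omega\wedge\phi_{2n-1}(z)=0$. This is impossible, since multiplication by $\omega$ is injective on $H^{2n}(M,\Omega^1_M)$ for $n\geq2$.

\end{document}
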